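\documentclass[reqno, 12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}

\title[Regular Fan Equipartitions]{Regular Fan Equipartitions: Ham Sandwich Theorems Exist Exactly for Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Regular $q$-fans are shown to equipartition any prescribed number of mass distributions in sufficiently high dimension if and only if $q$ is a prime power. For every other $q$ and in every dimension there are three smooth masses with no common equipartition. Two masses suffice unless $q$ is twice a prime power, and for infinitely many $q$ one mass suffices. When $q=p^k$ is odd, the least dimension which works for $m$ masses is $k\varphi(q)m/2$ up to a bounded error. The main tool is an approximation theorem by which the test map of a measure can be prescribed outside a set with arbitrarily small components.
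\end{abstract}

\maketitle

\section{Introduction}

A hyperplane consists of two half-hyperplanes meeting at the angle $\pi$, so the Ham Sandwich Theorem is the case $q=2$ of a problem about dividing masses among $q$ congruent sectors. From his $\Z_q$-Ham Sandwich Theorem, Simon \cite{S1} deduced that such a division exists for any $m$ masses on $\R^{(q-1)m}$ when $q$ is an odd prime, and he asked what happens for composite $q$. We determine all $q$ for which a theorem of this kind exists.

\subsection{The Ham Sandwich Problem for Regular Fans}

Let $q\geq 3$. A \emph{regular $q$-fan} in $\R^d$ consists of $q$ half-hyperplanes with a common boundary and with successive angles $2\pi/q$. A \emph{mass distribution}, or \emph{mass}, is a non-zero finite positive Borel measure which vanishes on hyperplanes. The fan \emph{equipartitions} the mass if its $q$ sectors have equal measure.

\begin{df} $\Delta(m;q)$ is the least $d$ such that any $m$ masses on $\R^d$ are equipartitioned by a single regular $q$-fan. If there is no such $d$, then $\Delta(m;q)=\infty$. \end{df}

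By projecting the masses, one sees that every $d\geq\Delta(m;q)$ has the same property. A fan depends on $2d-1$ parameters and must satisfy $(q-1)m$ equations, so one might expect $\Delta(m;q)$ to be about $(q-1)m/2$.

When $q$ is not a prime power, the Borsuk-Ulam theorems needed to prove any finite bound for all $m$ are known to be false \cite{Ba,CF}. By itself this says nothing about masses. A density is a function of only $d$ variables, so the equivariant maps which come from masses are very special among those on the $(2d-1)$-dimensional space of fans. Moreover, approximate equipartitions, in an $L^2$ sense, exist for every $q$ \cite{S4}.

\subsection{The Prime Power Theorem}

Our main result is that the prime power condition is nevertheless necessary for the geometric problem.

\begin{thm}\label{main} Prime Power Theorem\\
$\Delta(m;q)$ is finite for all $m$ if and only if $q$ is a prime power. If $q$ is not a prime power, then for every $d\geq3$ there are $m$ masses on $\R^d$, with smooth positive densities, which no single regular $q$-fan equipartitions. One may take
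\begin{itemize}
\item[(a)] $m=3$ in all cases,
\item[(b)] $m=2$ if $q$ is not twice a prime power,
\item[(c)] $m=1$ if $q=2ab$ with $a,b\geq3$ relatively prime.
\end{itemize}
\end{thm}

For odd prime powers we find the dimension up to a bounded error. Here $\varphi$ is Euler's function.

\begin{thm}\label{growth} Let $q=p^k\geq3$ with $p$ prime. There is a constant $C_q$ such that for all $m$
\begin{align}
\tfrac12 k\varphi(q)m-C_q&\leq\Delta(m;q)\leq\tfrac12 k\varphi(q)m+1 &&\text{if $p$ is odd,}\\
\tfrac14(k-1)qm-C_q&\leq\Delta(m;q)\leq\tfrac14 q(km+1)+2 &&\text{if $p=2$.}
\end{align}
\end{thm}

One mass cannot always suffice in Theorem \ref{main}:

\begin{thm}\label{single} If $q=2p^k$ with $p$ an odd prime, then $\Delta(1;q)\leq 2k\varphi(q)+2$. In particular, every mass on $\R^{2p}$ is equipartitioned by a regular $2p$-fan. \end{thm}

Section 2 describes the test maps of measures and states the approximation theorem on which all our lower bounds rest. Section 3 draws some consequences and compares them with earlier work. The analytic statements are proved in Section 4, the counterexamples of Theorem \ref{main} are constructed in Section 5, and Theorems \ref{growth} and \ref{single} are proved in Section 6. We end by listing the cases which remain open.

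\section{Regular Fans and Their Potentials}

Let $d\geq3$, and let $V$ be the manifold of orthonormal pairs $z=(u,v)$ in $\R^d$. Put $u(\theta)=u\cos\theta+v\sin\theta$. The group $O(2)$ acts freely on $V$: rotation through $\theta$ sends $z$ to $(u(\theta),u'(\theta))$, and the reflection $\sigma$ sends $z$ to $(u,-v)$. Let $D_n$ be the dihedral group generated by $\sigma$ and the rotation through $2\pi/n$, and let $\rho$ be the rotation through $2\pi/q$. We denote by $U_r$ the representation $\C$ on which rotation through $\theta$ acts by $e^{ir\theta}$ and $\sigma$ acts by conjugation. The unit sphere of a representation $U$ is $S(U)$.

Set $u_j=u(2\pi j/q)$ for $j\in\Z_q$. The sets
\begin{equation}\mathcal S_j(z)=\{x\in\R^d\mid\ip{x,u_j}\leq0\leq\ip{x,u_{j+1}}\}=\mathcal S_0(\rho^jz)\end{equation}
are the sectors of a regular $q$-fan through the origin. Every regular $q$-fan is the translate of such a fan by a vector $b$ in the span of $u$ and $v$.

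For a function $\Psi$ on $V$, we write
\[\Psi[z]=(\Psi(\rho^jz))_{j\in\Z_q}.\]
A function $f$ on $S^{d-1}$ is regarded as the function $f(u)$ on $V$, so that $f[z]=(f(u_j))_j$. Let $\zeta=e^{2\pi i/q}$, and let $E_r\subseteq\R^{\Z_q}$ consist of the sequences $j\mapsto\re(c\zeta^{rj})$, $c\in\C$. Thus $E_0$ consists of the constants, and $\R^{\Z_q}$ is the direct sum of the $E_r$ with $0\leq r\leq q/2$. If $\Phi:V\to U_r$ is $D_q$-equivariant, then $(\im\Phi)[z]\in E_r$. When $q\nmid 2r$, this sequence is zero only if $\Phi(z)=0$.

\begin{df} A continuous function $\Psi:V\to\R$ is a \emph{potential} if there is an $h\in L^1(S^{d-1})$ such that
\begin{equation}\int_{\mathcal S_0(z)\cap S^{d-1}}h=\Psi(\rho z)-\Psi(z)\quad\text{for all }z\in V.\end{equation}
The uniform closure of the vector space of potentials is denoted by $\PP$. \end{df}

Potentials which are never constant on a $\Z_q$-orbit give counterexamples. Since fans may be translated, one of the potentials must satisfy a slightly stronger condition.

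\begin{prop}\label{gauss} Let $\Psi_1,\ldots,\Psi_m\in\PP$, and suppose that no $z\in V$ satisfies
\begin{equation}\label{bad}\Psi_1[z]\in E_0\oplus E_1\quad\text{and}\quad\Psi_2[z],\ldots,\Psi_m[z]\in E_0.\end{equation}
Then there are $m$ masses on $\R^d$, with smooth positive densities, which no single regular $q$-fan equipartitions. \end{prop}

We therefore need a good supply of elements of $\PP$. It is classical that the hemispherical transform multiplies each odd spherical harmonic by a non-zero constant \cite[Section 3.4]{G}. Hence for $n\geq2$ the functions
\begin{equation}\label{hemi} w\mapsto\int_{S^{n-1}}\sgn\ip{a,w}\,\beta(a)\,da,\qquad\beta\text{ odd and continuous},\end{equation}
are dense among the odd continuous functions on $S^{n-1}$. Almost everywhere, the odd part of the indicator function of $\mathcal S_0(z)$ is $(\sgn\ip{x,u_1}-\sgn\ip{x,u_0})/4$. It follows that \emph{every odd continuous function $f:S^{d-1}\to\R$ belongs to $\PP$.}

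These functions do not depend on $v$. Dependence on $v$ comes from even densities, and it has the following symmetry.

\begin{df} A continuous function $L:V\to\R$ is \emph{skew} if $L(-z)=L(z)$ and $L(\sigma z)=-L(z)$. A set $\Sigma\subseteq S^{d-1}$ is \emph{$\varepsilon$-scattered} if it is the union of finitely many pairwise disjoint compact \emph{pieces} $\pm\Sigma_1,\ldots,\pm\Sigma_N$, each of diameter less than $\varepsilon$. \end{df}

\begin{thm}\label{approx} Approximation Theorem\\
Given skew functions $L_1,\ldots,L_m$ and $\varepsilon>0$, there exist skew functions $G_1,\ldots,G_m\in\PP$ and an $\varepsilon$-scattered set $\Sigma$ such that
\begin{equation}|G_i(u,v)-L_i(u,v)|<\varepsilon\quad\text{for all $i$ and all $(u,v)\in V$ with }u\notin\Sigma.\end{equation}
\end{thm}

The exceptional set is a condition on $u$ alone, and its pieces are small. An odd function can therefore detect whether the normals $u_j$ of a fan lie in $\Sigma$, and we shall use odd functions to exclude the fans for which the approximation is lost.

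\section{Consequences and Comparison with Earlier Work}

The following corollary shows the method in its simplest form. It is a converse to the usual reduction of an equipartition problem to topology, at the cost of three masses.

\begin{cor}\label{converse} Let $f_1,\ldots,f_m$ be odd continuous functions on $S^{d-1}$, and let $L_1,\ldots,L_m$ be skew. If there is no $z\in V$ for which all the sequences $(f_i+L_i)[z]$ are constant, then $\Delta(m+3;q)>d$. \end{cor}

\begin{proof} Apply Theorem \ref{approx} with $\varepsilon$ small. By the Tietze theorem there is an odd continuous $f:S^{d-1}\to\C$ which takes distinct constant values of modulus one on the pieces of $\Sigma$ and has modulus less than one elsewhere. If $f[z]$ is constant and some $u_j$ lies in $\Sigma$, then all the $u_j$ lie in one piece, which is impossible. If no $u_j$ lies in $\Sigma$, then by compactness of $V$ and the smallness of $\varepsilon$ some $(f_i+G_i)[z]$ is non-constant. So Proposition \ref{gauss} applies to $0,\re f,\im f,f_1+G_1,\ldots,f_m+G_m$. \end{proof}

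Theorems \ref{main} and \ref{growth} show that counting parameters gives the wrong answer for almost every composite $q$.

\begin{cor} If $q>4$ is composite, then $\liminf_{m\to\infty}\Delta(m;q)/m>(q-1)/2$. \end{cor}

For instance, $\Delta(m;9)=6m+O(1)$, whereas the count suggests $4m$. Every mass on $\R^6$ can be cut into six equal regular sectors, but in no dimension can this always be done for three masses at once. In no dimension can every single mass be cut into $24$ equal regular sectors. The counterexamples apply in particular to the complex regular fans of \cite{S1}, so the dimension $\Delta_{\C}(m;q)$ asked for in \cite[Question 1]{S3} is infinite in all the cases of Theorem \ref{main}.

Earlier theorems concern primes and a few small composite numbers. For prime $q$ the upper bound of Theorem \ref{growth} goes back in substance to Makeev (see \cite[Section 4.2]{RS}); for $q=3$ see also Vre\'cica and \v Zivaljevi\'c \cite{VZ}. Planar fans were studied by B\'ar\'any and Matou\v sek \cite{BM}. A regular $4$-fan is a pair of orthogonal hyperplanes, and so belongs to the Gr\"unbaum-Hadwiger-Ramos problem. Simon treated one mass and $q=9$ in \cite{S3}. For $q=2p$ he obtained in \cite{S2} a covering by $2p$ regular sectors of equal measure which may overlap, and Theorem \ref{single} gives a true fan in a higher dimension. The numbers $2p^k$ are similarly exceptional for equivariant maps of the symmetric group \cite{AK}. The recent counterexamples of Sober\'on \cite{So} and Frick \cite{F} to Ramos' conjecture on hyperplanes exceed the parameter count by one dimension.

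Several ingredients of our proofs are known. Proposition \ref{gauss} perturbs a Gaussian, as Sober\'on does in \cite{So}. The self-maps of degree zero in Section 5 follow Conner and Floyd \cite{CF}, and Proposition \ref{Y} adapts a join argument of Dranishnikov \cite{D1}. The upper bounds of Theorem \ref{growth} apply the $K$-theoretic Borsuk-Ulam theorem for cyclic $p$-groups, which goes back to Munkholm \cite{Mu} (see Crabb \cite{C}). Proposition \ref{compress} is a dihedral version of results of Stolz \cite{St}, Meyer \cite{Me}, and Crabb \cite{C} on the sharpness of that theorem. The new ingredients are Theorem \ref{approx}, which resembles in form Alberti's Lusin theorem for gradients \cite{Al}, and the use of odd functions to avoid its exceptional set.

\section{Proofs of the Analytic Statements}

\subsection{Proof of Theorem \ref{approx}}

We write a skew function in an affine chart as a superposition of signs of linear forms. Each sign is produced by a rapidly oscillating measure, and the failure of the approximation is confined to small boxes. Put $n=d-1\geq2$.

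\medskip\noindent\emph{Step 1: A family of potentials.} Fix a unit vector $e\in\R^d$ and identify $e^\perp$ with $\R^n$. For $z=(u,v)$, define vectors of $\R^n$ by
\[x=\frac{u}{\ip{u,e}}-e,\qquad w=\ip{u,e}v-\ip{v,e}u,\]
the first only when $u\notin e^\perp$. In that case $w\neq0$, and the pair $(x,w/|w|)$ determines $z$ up to sign. Rotating $z$ leaves $w$ unchanged, and $\sigma$ changes its sign. For a complex-valued $F\in L^1(\R^n)$, let
\begin{equation}G_F(z)=\re\int_{\R^n}\sgn\ip{\xi,w}\,e^{i\ip{\xi,x}}F(\xi)\,d\xi\end{equation}
if $u\notin e^\perp$, and let $G_F(z)=0$ otherwise. We claim that $G_F$ is a skew element of $\PP$.

The symmetries are clear. Since $|G_F|\leq\|F\|_1$, we may assume that $F$ is smooth with compact support in $\R^n-\{0\}$. Polar coordinates then give
\begin{gather*}G_F(z)=\int_{S^{n-1}}\sgn\ip{\omega,w}\,s(\omega,\ip{\omega,x})\,d\omega,\\ s(\omega,t)=\re\int_0^\infty e^{irt}F(r\omega)r^{n-1}\,dr.\end{gather*}
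The functions $s$ and $\partial_ts$ decrease rapidly in $t$, uniformly in $\omega$. Hence $G_F\to0$ as $|x|\to\infty$, uniformly in $w$, and $G_F$ is continuous on $V$.

Push the finite signed measure $\partial_ts\,d\omega\,dt$ forward to $S^{d-1}$ by each of the two maps $(\omega,t)\mapsto\pm(\omega-te)/\sqrt{1+t^2}$, and let $h\in L^1(S^{d-1})$ be the density of the sum. The integral of $h$ over $\mathcal S_0(z)$ is the integral of $\partial_ts$ over those $(\omega,t)$ for which $\omega-te$ is orthogonal to some $u(\theta)$ with $0\leq\theta\leq2\pi/q$. This condition says that $t$ is a value of
\[t(\theta)=\frac{\ip{\omega,u(\theta)}}{\ip{e,u(\theta)}},\qquad\text{where}\quad t'(\theta)=\frac{\ip{\omega,w}}{\ip{e,u(\theta)}^2}.\]
If $\ip{\omega,w}\neq0$, then $t(\theta)$ runs injectively along an arc of $\R\cup\{\infty\}$ in the direction $\sgn\ip{\omega,w}$. With $s(\omega,\infty)=0$, the integral of $\partial_ts$ over this arc is
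\[\sgn\ip{\omega,w}\,\big(s(\omega,t(2\pi/q))-s(\omega,t(0))\big).\]
Integrating over $\omega$ gives $G_F(\rho z)-G_F(z)$ when $w\neq0$. The case $w=0$ follows by continuity, and the claim is proved.

\medskip\noindent\emph{Step 2: A single sign.} In the torus $T^n=(\R/2\pi\Z)^n$, choose finitely many pairwise disjoint closed boxes, with sides less than $2\pi$, such that every circle parallel to the first axis meets the interior of one of them. To do so, cover $T^{n-1}$ by the interiors of small cubes and multiply these cubes by disjoint intervals. Let $\Omega$ be the union of the boxes. Take a smooth $\phi\geq0$ supported in $\Omega$ whose average $\bar\phi$ over each of these circles is positive, and put $g=1-\phi/\bar\phi$. Then $g=1$ outside $\Omega$, and $g$ has average zero on each circle. Thus
\[g(y)=\sum_{\kappa\in\Z^n,\ \kappa_1\neq0}c_\kappa e^{i\ip{\kappa,y}},\qquad\sum|c_\kappa|<\infty.\]
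We regard $g$ and $\Omega$ as periodic on $\R^n$.

Let $\psi(x)=\int\hat\psi(\xi)e^{i\ip{\xi,x}}d\xi$ be a real smooth function with compact support, and let $a\in S^{n-1}$. In orthonormal coordinates with first axis $a$, put $\Lambda x=(\lambda^2x_1,\lambda x_2,\ldots,\lambda x_n)$ for large $\lambda$, and define
\[F(\xi)=\sum_\kappa\sgn(\kappa_1)\,c_\kappa\,\hat\psi(\xi-\Lambda\kappa),\qquad G_{a,\lambda}=G_F.\]
We have
\begin{equation}\label{bound}|G_{a,\lambda}|\leq C_\psi:=\|\hat\psi\|_1\sum|c_\kappa|,\end{equation}
a bound independent of $a$ and $\lambda$. Moreover,
\[G_{a,\lambda}(z)=\re\sum_\kappa c_\kappa e^{i\ip{\kappa,\Lambda x}}\int\sgn(\kappa_1)\sgn\ip{\xi+\Lambda\kappa,w}\,e^{i\ip{\xi,x}}\hat\psi(\xi)\,d\xi.\]
Fix $\delta>0$ and suppose that $|\ip{a,w}|\geq\delta|w|$. The product of the two signs equals $\sgn\ip{a,w}$ as soon as $\lambda^2\delta>\lambda|\kappa|+|\xi|$. By dominated convergence, $G_{a,\lambda}-\sgn\ip{a,w}\psi(x)g(\Lambda x)$ tends to zero as $\lambda\to\infty$, uniformly in these $z$. Let $\Sigma_{a,\lambda}=\Lambda^{-1}\Omega\cap\operatorname{supp}\psi$. For every $\eta>0$ and all large $\lambda$, we obtain
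\begin{equation}\label{sign}|G_{a,\lambda}(z)-\psi(x)\sgn\ip{a,w}|<\eta\quad\text{if }|\ip{a,w}|\geq\delta|w|\text{ and }x\notin\Sigma_{a,\lambda}.\end{equation}
The set $\Sigma_{a,\lambda}$ is a finite disjoint union of compact sets of diameter $O(1/\lambda)$.

\medskip\noindent\emph{Step 3: Superposition.} Using a partition of unity on $\R P^{d-1}$ and uniform continuity, we can approximate each $L_i$ by a finite sum of functions $\psi(x)H(w/|w|)$, taken in various charts and extended by zero. Here $\psi$ is as above and $H$ is odd and continuous. We may further assume that $H$ has the form \eqref{hemi}.

Consider one such summand. Partition $S^{n-1}$ into finitely many Borel sets $Q_l$ of diameter less than $\delta$, choose $a_l\in Q_l$, and set
\[G=\sum_l\Big(\int_{Q_l}\beta\Big)G_{a_l,\lambda_l}.\]
Suppose that $x$ lies in none of the sets $\Sigma_{a_l,\lambda_l}$. If $|\ip{a_l,w}|\geq\delta|w|$, then $\sgn\ip{a,w}$ is constant on $Q_l$ and \eqref{sign} applies. The other $Q_l$ lie in the band $|\ip{a,w}|\leq2\delta|w|$, and for them we use \eqref{bound}. Therefore
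\[|G(z)-\psi(x)H(w/|w|)|\leq\eta\int|\beta|+(C_\psi+\|\psi\|_\infty)\int_{|\ip{a,w}|\leq2\delta|w|}|\beta(a)|\,da.\]
The right side is uniformly small once $\delta$ and $\eta$ are small. When $u\in e^\perp$, both functions vanish. Adding the summands gives skew functions $G_i\in\PP$ which are within $\varepsilon$ of the $L_i$ outside finitely many sets $\Sigma_{a_l,\lambda_l}\subseteq\R P^{d-1}$. The only requirement on the $\lambda_l$ is that each be sufficiently large.

\medskip\noindent\emph{Step 4: The exceptional set.} We may assume that $\varepsilon$ is small. Choose the parameters $\lambda_l$, for all the summands, one after another. Suppose that the union of the exceptional sets chosen so far consists of finitely many disjoint compact pieces of diameter less than $\varepsilon$. If the next parameter is large enough, each new piece meets at most one old piece, and each old piece together with the new pieces meeting it still has diameter less than $\varepsilon$. The enlarged union is then of the same kind. The preimage in $S^{d-1}$ of the final union is the required set $\Sigma$. \qed

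\subsection{Proof of Proposition \ref{gauss}}

Since $V$ is compact, the hypothesis survives small uniform perturbations. So we may assume that the $\Psi_i$ are potentials of densities $h_i$, necessarily of integral zero. Let $T_i(z)\in\R^{\Z_q}$ list the integrals of $h_i$ over the sectors $\mathcal S_j(z)$. It is the sequence of consecutive differences of $\Psi_i[z]$. Taking differences kills $E_0$ and is an automorphism of every other $E_r$. Hence no $z$ satisfies
\begin{equation}\label{bad2}T_1(z)\in E_1,\qquad T_2(z)=\cdots=T_m(z)=0.\end{equation}
This remains true when the $h_i$ are replaced by smooth $L^1$-approximations of integral zero. Multiplying by a radial bump function, we obtain signed measures $\nu_i$ on $\R^d$, with smooth compactly supported densities, such that $T_i(z)=(\nu_i(\mathcal S_j(z)))_j$.

Let $\gamma$ be the standard Gaussian measure, and identify the span of $u$ and $v$ with $\R^2$. The vector $\Gamma(b)=(\gamma(\mathcal S_j(z)+b)-1/q)_j$ is a smooth function of $b\in\R^2$ alone, and $\Gamma(0)=0$. Its derivative at zero is a positive multiple of $b\mapsto(\ip{b,u_j-u_{j+1}})_j$, which is injective with image $E_1$. If $b\neq0$ and $\mathcal S_j$ contains $-b$, then $\gamma(\mathcal S_j+tb)$ increases strictly with $t\geq0$. Thus $|\Gamma(b)|\geq c\min(|b|,1)$ for some $c>0$.

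Fix $\delta>0$ so small that $\mu_i=\gamma+\delta\nu_i$ has positive density for each $i\geq2$, and put $\mu_1=\gamma+\varepsilon\nu_1$. Suppose that for a sequence of $\varepsilon\to0$ these masses are equipartitioned by fans $(z_\varepsilon,b_\varepsilon)$. We may assume that $z_\varepsilon\to z$. Then
\[\Gamma(b_\varepsilon)=-\varepsilon\big(\nu_1(\mathcal S_j(z_\varepsilon)+b_\varepsilon)\big)_j,\]
so $b_\varepsilon=O(\varepsilon)$. Dividing by $\varepsilon$ and passing to the limit gives $T_1(z)\in E_1$. The equations for the other masses give $T_i(z)=0$ in the limit. So $z$ satisfies \eqref{bad2}, a contradiction. \qed

\section{Proof of Theorem \ref{main}}

Finiteness for prime powers is part of Theorem \ref{growth}. For the other $q$ we fix $d\geq3$ and apply Proposition \ref{gauss}. The necessary equivariant maps are supplied by the next two propositions, which are proved afterwards.

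\begin{prop}\label{CFmap} (a) If $a,b\geq3$ are relatively prime, there is a $D_{2ab}$-map $V\to S(U_{2a}\oplus U_{2b})$.

(b) Let $q=4p^k$ with $p$ an odd prime, and let $A$ be $\C$ with both $\rho$ and $\sigma$ acting by $-1$. There is a $D_q$-map $V\to S(A\oplus U_{q/p})$. \end{prop}

\begin{prop}\label{twice} Let $q=2p^k$ with $p$ an odd prime. There are an odd continuous map $f:S^{d-1}\to\C$ and a $D_q$-map $\Phi:V\to U_{q/p}\oplus U_{q/p}$ such that $\Phi(z)\neq0$ whenever $|f(u_j)|\leq1$ for all $j$. \end{prop}

\begin{proof}[Proof of Theorem \ref{main}] A number which is not a prime power falls under one of the four cases below. In each case $\Phi=(\Phi_1,\Phi_2)$ is the map given by the relevant proposition, and $G$ (or $G_i$) and $\Sigma$ come from applying Theorem \ref{approx} to $L$ (or $L_i$) with $\varepsilon$ sufficiently small. In particular, no piece of $\Sigma$ contains two of the $u_j$.

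When $q$ is even, shifting indices by $q/2$ changes the sign of $f[z]$ for odd $f$ and fixes $G[z]$ for skew $G$. Hence in that case
\begin{equation}\label{split}\begin{aligned}(f+G)[z]\in E_0\oplus E_1&\ \Longrightarrow\ f[z]\in E_1\text{ and }G[z]\in E_0,\\ (f+G)[z]\in E_0&\ \Longrightarrow\ f[z]=0\text{ and }G[z]\in E_0.\end{aligned}\end{equation}

\medskip\noindent\emph{Case 1: $q=ab$ is odd, with $a,b\geq3$ relatively prime.} Use Proposition \ref{CFmap}(a). The function $L=\im(\Phi_1+\Phi_2)$ is skew, and $L[z]$ is a non-zero element of $E_{2a}\oplus E_{2b}$. Let $\mathbf e_j$ be the $j$-th basis vector of $\R^{\Z_q}$. Its Fourier coefficient at the frequency $2$ is non-zero, so it does not lie in $E_0\oplus E_1\oplus E_{2a}\oplus E_{2b}$. By compactness, $L[z]$ stays a positive distance from each of the subspaces $E_0+E_1+\R\mathbf e_j$.

Let $f$ be an odd continuous function which takes distinct constant values on the pieces of $\Sigma$, and put $\Psi_1=G$ and $\Psi_2=f$. If $f[z]$ is constant, then at most one $u_j$ lies in $\Sigma$. So $G[z]$ is within $\varepsilon$ of $L[z]$ in all coordinates but one, and it cannot lie in $E_0\oplus E_1$. Thus \eqref{bad} has no solution, and two masses suffice.

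\medskip\noindent\emph{Case 2: $q=2n$, with $n=ab$ and $a,b\geq3$ relatively prime.} Define $L$ as in Case 1. Now $L[z]$ is a non-zero function on $\Z_n$ with frequencies $\pm a,\pm b$, none of which is $0$, $1$, or $2$ modulo $n$. A function on $\Z_n$ which is supported on two points, and whose Fourier coefficients at $1$ and $2$ vanish, is zero. Therefore $L[z]$ stays a positive distance from the set of functions on $\Z_n$ which are constant outside two points.

Let $f$ be odd and continuous, with algebraically independent constant values on $\Sigma_1,\ldots,\Sigma_N$, and put $\Psi_1=f+G$. If \eqref{bad} holds, then $f[z]\in E_1$ and $G[z]\in E_0$ by \eqref{split}. Any three coordinates of an element of $E_1$ satisfy a non-trivial linear relation with algebraic coefficients. Since no two of $u_0,\ldots,u_{n-1}$ lie in the same set $\Sigma_i\cup-\Sigma_i$, at most two of them lie in $\Sigma$. Then $L[z]$ is within $\varepsilon$ of a constant outside two points of $\Z_n$, a contradiction. So one mass suffices.

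\medskip\noindent\emph{Case 3: $q=4p^k$, with $p$ an odd prime.} Use Proposition \ref{CFmap}(b). The functions $L_1=\re\Phi_1+\im\Phi_2$ and $L_2=\im\Phi_1$ are skew. The contributions of $\Phi_1$ and $\Phi_2$ lie in $E_{q/2}$ and $E_{q/p}$ respectively, so $(L_1[z],L_2[z])$ stays a positive distance from $E_0\times E_0$.

Let $f$ be odd, continuous, and nowhere zero on $\Sigma$, and put $\Psi_1=G_1$ and $\Psi_2=f+G_2$. By \eqref{split}, a solution of \eqref{bad} has $f[z]=0$, so no $u_j$ lies in $\Sigma$. It also has $G_1[z],G_2[z]\in E_0$, which is then impossible. So two masses suffice.

\medskip\noindent\emph{Case 4: $q=2p^k$, with $p$ an odd prime.} Use Proposition \ref{twice}. The functions $L_i=\im\Phi_i$ are skew because $q/p$ is even. On the compact set where $|f(u_j)|\leq1$ for all $j$, the pair $(L_1[z],L_2[z])$ stays a positive distance from $E_0\times E_0$.

For small $\varepsilon$, the map $f$ varies by less than $1/2$ on each piece of $\Sigma$. By the Tietze theorem there is an odd continuous $\tilde f$ with $|\tilde f-f|\leq1$ which is a non-zero constant on each piece. Put
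\[\Psi_1=0,\qquad\Psi_2=\re\tilde f+G_1,\qquad\Psi_3=\im\tilde f+G_2.\]
A solution of \eqref{bad} has $\tilde f[z]=0$, so $|f(u_j)|\leq1$ and $u_j\notin\Sigma$ for all $j$. It also has $G_1[z],G_2[z]\in E_0$, which is then impossible. So three masses suffice. \end{proof}

\begin{proof}[Proof of Proposition \ref{CFmap}] It is enough to find an equivariant self-map $h$ of degree zero of the target $3$-sphere. Indeed, $V$ is a finite free complex for the group. If $\Phi$ is defined on the $i$-skeleton, then $h\circ\Phi$ is nullhomotopic on the boundary of every $(i+1)$-cell, so it extends equivariantly to the $(i+1)$-skeleton.

The target is a join of two circles, and the join of the power maps with exponents $\alpha$ and $\beta$ has degree $\alpha\beta$. In (a), we may assume that $a$ is odd. Choose a multiple $\alpha$ of $a$ with $\alpha\equiv1\pmod b$, and a multiple $\beta$ of $2b$ with $\beta\equiv1\pmod a$. In (b), choose $\alpha=p$ and a multiple $\beta$ of $4$ with $\beta\equiv1\pmod p$. The resulting map is equivariant. Its degree is divisible by the order of the image of the group in $O(4)$, which is $2ab$ in (a) and $4p$ in (b). This image has a free orbit on the sphere. Modifying the map equivariantly on small balls about that orbit changes the degree by any desired multiple of the order, and so gives $h$. \end{proof}

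For Proposition \ref{twice}, we confine the normals $u_j$ to a set which is one-dimensional modulo $p$. We use \v Cech cohomology. A compact metric space $X$ has $\dim_{\F_p}X\leq n$ if $H^n(X;\F_p)\to H^n(E;\F_p)$ is onto for every closed $E\subseteq X$. In that case $H^i(X;\F_p)=0$ for $i>n$. The condition passes to closed subsets and to finite unions of closed sets, and $\dim_{\F_p}(X\times X)\leq2\dim_{\F_p}X$ (see \cite{D2}).

\begin{prop}\label{Y} Let $p$ be an odd prime. There is a closed set $Y=-Y\subseteq S^{d-1}$ with $\dim_{\F_p}Y\leq1$ such that every compact symmetric subset of $S^{d-1}-Y$ has an odd continuous map to $S^1$. \end{prop}

\begin{proof} Let $K$ be the infinite mapping telescope of the $p$-th power map of $S^1$, with the involution induced by $-1$. Each compact symmetric subset of $K$ has an odd map to $S^1$. Let $M=K(\Z_p,1)$, with the trivial involution, and take both spaces to be simplicial complexes. The reduced homology of $K$ is $\Z[1/p]$ in degree one, and that of $M$ is $p$-torsion. The join $K*M$ is therefore acyclic. It is also simply connected, and hence contractible.

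Enumerate the pairs $(B_i,h_i)$ in which $B_i$ is a subcomplex of an iterated barycentric subdivision of a fixed triangulation of $\R P^{d-1}$, and $h_i\in H^1(B_i;\F_p)$. Regard $B_i$ as a symmetric subset of the sphere and $h_i$ as an even map to $M$. Starting from $A_0=\emptyset$, we construct compact symmetric sets $A_i$, each with an odd map to $S^1$.

Extend the odd map on $A_{i-1}$ to an odd map $g:N\to S^1\subseteq K$ on a compact symmetric neighborhood $N$. Choose a smaller symmetric polyhedral neighborhood $N'$ of $A_{i-1}$, and an even continuous function $t:S^{d-1}\to[0,1]$ which is $0$ on $N'$ and $1$ outside the interior of $N$. Then $(1-t)g+th_i$ is an equivariant map $N'\cup B_i\to K*M$. It extends equivariantly over the sphere, since $K*M$ is contractible. Let $A_i$ be the set where the join parameter of the extension is at most $1/2$. It contains $A_{i-1}$ in its interior, and the $K$-coordinate gives it an odd map to $S^1$. On the complement of $A_i$, the $M$-coordinate is an even map which agrees with $h_i$ on $B_i-A_i$.

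Let $Y$ be the complement of $\bigcup A_i$. It is closed, and a compact set which misses it lies in some $A_i$. If $E\subseteq Y/\pm$ is closed, then by continuity of \v Cech cohomology every class in $H^1(E;\F_p)$ is the restriction of some $h_i$. It therefore extends over $Y/\pm$. So $\dim_{\F_p}(Y/\pm)\leq1$, and the same holds for the double cover $Y$. \end{proof}

\begin{proof}[Proof of Proposition \ref{twice}] Let $T=\{z\in V\mid u_j\in Y\text{ for all }j\}$ and $B=T/D_q$. The map $z\mapsto(u_0,u_1)$ embeds $T$ in $Y\times Y$, and $T\to B$ is a finite covering. Thus $\dim_{\F_p}B\leq2$. Consequently $H^i(B;\pi)=0$ for all $i\geq3$ and all finite abelian $p$-groups $\pi$, and $H^4(B;\Z)$ has no $p$-torsion.

Consider the bundle over $V/D_q$ with fiber $S^3=S(U_{q/p}\oplus U_{q/p})$. It is oriented and is induced from $BD_p$. For $N\equiv1\pmod p$, the join of the $N$-th power map with the identity is a fiberwise self-map $h_N$ of degree $N$. Since $S^3$ is a group, $h_N$ acts on every $\pi_i(S^3)$ as multiplication by $N$.

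We show by induction on $i\geq3$ that the bundle has a section over the $i$-skeleton of some compact polyhedral neighborhood $O$ of $B$. This is clear for $i=3$. The obstruction to the next step lies in $H^{i+1}(O;\pi_i(S^3))$.

For $i=3$ the obstruction is the Euler class, which is killed by $|D_p|=2p$. After the section is composed with $h_{p+1}$, the obstruction is killed by $p$, and so it restricts to zero on $B$. For $i>3$ the group $\pi_i(S^3)$ is finite. Compose the section with $h_N$, where $N\equiv1\pmod p$ is divisible by the part of $|\pi_i(S^3)|$ prime to $p$. The obstruction cocycle then takes values in a finite $p$-group, and again its class restricts to zero on $B$. In both cases, continuity of \v Cech cohomology shows that the obstruction vanishes on a smaller polyhedral neighborhood. By naturality of obstruction classes, the induction continues there.

When $i$ reaches $\dim V$, we have an equivariant map to $S^3$ from a closed invariant neighborhood of $T$. Extend it to a $D_q$-map $\Phi:V\to U_{q/p}\oplus U_{q/p}$. By compactness, $Y$ has a symmetric open neighborhood $Y'$ such that $\Phi(z)\neq0$ whenever all the $u_j$ lie in $Y'$. By Proposition \ref{Y} there is an odd continuous $f:S^{d-1}\to\C$ with $|f|=2$ outside $Y'$. \end{proof}

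\section{Proofs of Theorems \ref{growth} and \ref{single}}

\subsection{The Upper Bounds}

Let $\chi$ be the standard character of $\Z_q\subseteq S^1$. Suppose that the masses $\mu_1,\ldots,\mu_m$ on $\R^d$ have no common equipartition. Let $Z$ be the set of unit vectors $(a,b)\in\C^d\times\C$ with $\sum a_l^2=0$. If $(a,b)\in Z$ and $a\neq0$, then the real and imaginary parts of $a$ are orthogonal and of equal length. So the map $x\mapsto\sum a_lx_l+b$ pulls back the regular $q$-fan in $\C$ whose $j$-th sector is bisected by $\zeta^j$ to a regular $q$-fan in $\R^d$, with sectors $\mathcal S_j$. The functions
\[c_{i,r}=\sum_j\zeta^{rj}\mu_i(\mathcal S_j),\qquad1\leq i\leq m,\quad1\leq r\leq q/2,\]
are continuous where $a\neq0$ and have no common zero. Under scalar multiplication by $\Z_q$, the function $c_{i,r}$ transforms by $\chi^r$. For even $q$, the function $c_{i,q/2}$ is real.

When $|a|$ is small, almost all of $\mu_1$ is mapped close to $b$. Since $\pi/q\leq\pi/3$, we then have $\re(c_{1,1}\bar b)>0$. Using a cutoff function of $|a|$, we may interpolate linearly between $(c_{i,r})$ and $(b,0,\ldots,0)$ without creating zeros. This gives an equivariant map on all of $Z$. Extend it equivariantly to the sphere and append the coordinate $\sum a_l^2$, which transforms by $\chi^2$. The result is a nowhere zero $\Z_q$-map
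\begin{equation}\label{test}S((d+1)\chi)\longrightarrow W\oplus\R^{m'},\qquad W=\chi^2\oplus\bigoplus_{1\leq r<q/2}m\chi^r.\end{equation}
Here $m'=0$ for odd $q$. For even $q$ we have $m'=m$, and $\zeta$ acts on $\R^{m}$ by $-1$.

We recall the $K$-theoretic obstruction (see \cite{C}). Let $P=p^k$ and let $R(\Z_P)$ be the representation ring, so that $K_{\Z_P}(S(n\chi))=R(\Z_P)/(1-\chi)^n$. A representation $U=\bigoplus\chi^{r_i}$ with $P\nmid r_i$ has Euler class $e(U)=\prod(1-\chi^{r_i})$. Put $\wt(U)=\sum\gcd(r_i,P)$. If $\omega$ is a primitive $P$-th root of unity, then $1-\omega^{r_i}$ has valuation $\gcd(r_i,P)$ at the prime $1-\omega$ of $\Z[\omega]$. Therefore
\begin{equation}\label{K}e(U)=0\text{ in }K_{\Z_P}(S(n\chi))\quad\Longrightarrow\quad n\leq\wt(U).\end{equation}
The Euler class vanishes if there is a nowhere zero equivariant map to $U$. Note also that $\sum_{r=1}^{P-1}\gcd(r,P)=k\varphi(P)$.

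If $q=P$ is odd, then \eqref{test} and \eqref{K} give $d+1\leq k\varphi(q)m/2+1$. If $q=2^k$, we embed $\R^m$ in $\lceil m/2\rceil\chi^{q/2}$ and obtain
\[d+1\leq2+(k-1)qm/4+\lceil m/2\rceil q/2\leq q(km+1)/4+2.\]
These are the upper bounds of Theorem \ref{growth}.

\begin{proof}[Proof of Theorem \ref{single}] Let $q=2P$ with $P=p^k$ odd, let $m=1$, and write the map \eqref{test} as $(F,c)$ with $c$ real. We restrict to the subgroup $\Z_P$, for which $c$ is invariant and $\wt(W)=k\varphi(q)+1$. The zeros of $F$ lie in the disjoint invariant open sets $\{c>0\}$ and $\{c<0\}$. Localizing the Euler class at these zeros gives $e(W)=e_++e_-$, where the two classes have compact supports in the respective open sets. In particular $e_+e_-=0$.

The element $-1\in\Z_q$ interchanges the two open sets, and it acts on $W$ by a complex linear $\Z_P$-automorphism. Hence it interchanges $e_+$ and $e_-$. But on the sphere it is $\Z_P$-homotopic to the identity, so $e_+=e_-$. Thus $e(2W)=e(W)^2=4e_+e_-=0$, and \eqref{K} gives $d+1\leq2k\varphi(q)+2$. \end{proof}

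\subsection{The Lower Bounds}

Let $q=p^k$. To obtain skew functions we need maps which are equivariant under reflections as well as rotations.

\begin{prop}\label{compress} Let $n>1$ divide $q$, and let $c\geq1$.

(a) Every finite free $D_n$-complex of dimension at most $2pc$ has a $D_n$-map to $S((c+k+1)U_p)$.

(b) There is a $D_n$-map $S(pcU_1)\to S((c+k+2)U_p)$. \end{prop}

\begin{proof}[Proof of the lower bounds in Theorem \ref{growth}] We may assume that $m$ is large. Let $\ell=k-1$ for odd $p$ and $\ell=k-2$ for $p=2$. For $0\leq s\leq\ell$, let $W_s$ be the sum of the representations $mU_r$ with $1\leq r<q/2$ and $p^s\mid r$. Exactly $m_s=m\varphi(q)/(2p^s)$ of its summands $U_r$ have $\gcd(r,q)=p^s$, and the circle of each of these receives a $D_q$-equivariant power map from $S(U_{p^s})$.

The group $D_q$ acts on $U_{p^s}$ through a copy of $D_{q/p^s}$. So Proposition \ref{compress}(b) and joins give, by descending induction on $s$, equivariant maps
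\[S(b_sU_{p^s})\to S(W_s),\qquad b_\ell=m_\ell,\quad b_s=m_s+p(b_{s+1}-k-2).\]
Thus $b_0=k\varphi(q)m/2-O(1)$ for odd $p$, and $b_1=(k-2)qm/8-O(1)$ for $p=2$ and $k\geq3$. The implied constants depend only on $q$.

Let $p$ be odd and put $d=b_0$. Then $V/\pm$ is a free $D_q$-complex of dimension $2d-3$, so it maps equivariantly to the $(2d-2)$-connected sphere $S(b_0U_1)$. We obtain a $D_q$-map $\Phi=(\Phi_{i,r}):V\to S(W_0)$ with $\Phi(-z)=\Phi(z)$. The functions $L_i=\sum_r\im\Phi_{i,r}$ are skew, and the sequences $L_i[z]$ are never all constant. Corollary \ref{converse} gives $\Delta(m+3;q)>b_0$, as required.

Let $p=2$. Odd polynomials of a fixed large degree take arbitrary values at $u_0,\ldots,u_{q/2-1}$, for every $z$. By parametric transversality, there are odd polynomials $f_1,\ldots,f_m$ for which $X=\{z\mid f_1[z]=\cdots=f_m[z]=0\}$ is either empty or a closed free $D_q$-manifold of dimension $2d-3-qm/2$. If $k=2$, take $d=m$, so that $X$ is empty, and put $L_i=0$. If $k\geq3$, take
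\[d=qm/4+2(b_1-k-1)=(k-1)qm/4-O(1).\]
Proposition \ref{compress}(a) gives $D_q$-maps $X\to S(b_1U_2)\to S(W_1)$. Extend the composite to a $D_q$-map $\Phi:V\to W_1$ and define the $L_i$ as before. They are skew, since only even $r$ occur. In either case \eqref{split} shows that the sequences $(f_i+L_i)[z]$ are never all constant, and Corollary \ref{converse} gives $\Delta(m+3;q)>d$. \end{proof}

\begin{proof}[Proof of Proposition \ref{compress}] (a) Following \cite{St,Me}, we use the Adams spectral sequence. Put $a=c+k+1$. Let $B$ be the orbit space and $\xi$ the plane bundle over $B$ associated to $U_p$. The Euler class $e(\xi)$, with twisted integer coefficients, is $p$ times that of the bundle associated to $U_1$. Both classes come from the cohomology of $D_n$, which in positive degrees is killed by $2n$. So $e(\xi)$ is zero modulo $p$, and $e(\xi)^{k+1}$ is zero after localization at $p$.

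Localize all spectra at $p$. The stable cohomotopy Euler class of $a\xi$ is the composite of the maps of Thom spectra
\[B^{-a\xi}\to B^{-(a-1)\xi}\to\cdots\to B^{-(k+1)\xi}\to S^0.\]
The first $c$ maps induce multiplication by $e(\xi)$, and hence zero, in mod $p$ cohomology. The last map lifts to the fiber $J$ of $S^0\to H\Z_{(p)}$, because $e(\xi)^{k+1}=0$. We obtain a map $B^{-a\xi}\to J$ of Adams filtration at least $c$.

By the vanishing theorem of Adams and Liulevicius \cite[Section 3.4]{R}, the groups $\Ext^{s,t}(\F_p,\F_p)$ over the Steenrod algebra are zero for $0<t-s<(2p-2)s-3$. The long exact sequence for $J$ identifies $\Ext^{s,t}(H^*J,\F_p)$ with $\Ext^{s+1,t+1}(\F_p,\F_p)$ for $t>s$, and shows that it is zero for $t\leq s$. So it is zero whenever $t-s<(2p-2)s-1$. The cells of $B^{-a\xi}$ have dimension at most $2pc-2a<(2p-2)c-1$. Hence the Adams spectral sequence for $[B^{-a\xi},J]$ vanishes in filtrations $s\geq c$. It converges, since the homotopy groups of $J$ are finite $p$-groups. The stable Euler class is therefore zero at $p$.

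Equivalently, the bundle over $B$ whose fiber is the space of paths from $0$ to $\infty$ in $\Omega^\infty(\Sigma^\infty S^{a\xi})_{(p)}$ has a section (see \cite{CJ}). The meridians map the sphere bundle $S(a\xi)$ into this bundle. On localized fibers they induce the stabilization map $S^{2a-1}_{(p)}\to\Omega^\infty\Sigma^\infty S^{2a-1}_{(p)}$, which is $(2pa-3)$-connected by the suspension theorems of Freudenthal ($p=2$) and Serre ($p$ odd). As $\dim B\leq2pc\leq2pa-3$, the fiberwise $p$-localization of $S(a\xi)$ has a section.

For each $N\equiv1\pmod n$, the $N$-th power map on one coordinate circle gives a fiberwise self-map of $S(a\xi)$ of degree $N$. Choose a sequence of such $N$ in which every prime other than $p$ divides infinitely many terms. The telescope of these maps is the fiberwise $p$-localization. Since $B$ is compact, the section lies in a finite part of the telescope, and this part retracts fiberwise onto a copy of $S(a\xi)$. This proves (a).

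(b) The quadratic form $Q(w)=\sum w_l^2$ is a $D_n$-map $S(pcU_1)\to U_2$. Its zero set is the manifold of orthonormal pairs in $\R^{pc}$, which has dimension $2pc-3$ and a free action of $D_n$. By (a) it maps to $S((c+k+1)U_p)$. Extend this map to an equivariant map $F:S(pcU_1)\to(c+k+1)U_p$, and choose $t>0$ with $2t\equiv p\pmod n$. Then $(F,Q^t)$ is a nowhere zero $D_n$-map to $(c+k+2)U_p$. \end{proof}

\subsection{Towards the Least Number of Masses}

Theorems \ref{main} and \ref{single} decide whether $\Delta(m;q)$ is finite for every $q$ when $m\geq3$. With $p$ an odd prime, the cases they leave open are $m=2$ for $q=2p^k$, and $m=1$ when $q=4p^k$ or $q$ is odd and not a prime power. We expect $\Delta(m;q)=\infty$ in these cases too, but our construction needs one more mass for them. For $q=2^k$, Theorem \ref{growth} determines the growth rate only within the factor $k/(k-1)$. The loss comes from the alternating summand $E_{q/2}$, which our lower bound does not use.

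\end{document}
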